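\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\dif}{d}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\tG}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Heaven spaces in arbitrary codimension]{Heaven spaces of q-umbilical CR quaternionic manifolds of arbitrary codimension}
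\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize
We extend the heaven space construction of Marchiafava and Pantilie from hypersurfaces to any codimension $l$, and we prove its
converse. For $l\geq3$ we find that it is rigid: a submanifold of a $4k$-dimensional quaternionic manifold whose Levi form is Hermitian
and generic is, locally, an intersection of $l$ quadrics in $\Hq P^k$. This holds if $k-l\geq\min\{l,5\sqrt l+12\}$, and the order $\sqrt l$ is optimal.}
\end{quote}

\section*{Introduction}

By a theorem of LeBrun \cite{LeB82}, a real analytic conformal three-manifold lies at infinity for an anti-self-dual Einstein metric.
In higher dimensions, Biquard \cite{Biq} and Duchemin \cite{Du1} obtained quaternionic-K\"ahler metrics from real analytic
(integrable) quaternionic contact structures. Marchiafava and Pantilie \cite[Theorem 5.3]{MP} placed these constructions in the framework of
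CR quaternionic manifolds \cite{MOP}. They showed that a real analytic \emph{q-umbilical hypersurface} $M$ of a quaternionic manifold
$N$ determines a nonintegrable holomorphic distribution of codimension one on the twistor space of $N$. This is a contact
structure if and only if $M$ is nondegenerate, and then $N\setminus M$ is quaternionic-K\"ahler near $M$.

The notion of q-umbilical submanifold makes sense in any codimension. It is therefore natural to ask: \emph{what are the
heaven spaces of the q-umbilical CR quaternionic manifolds of higher codimension?}

We first show that a smooth generic submanifold of codimension $l$ is q-umbilical if and only if its twistor lines are
tangent to a holomorphic distribution of codimension $l$ (Theorem \ref{thm:A}). Next, we weaken the hypothesis. Under an explicit
algebraic condition, it is enough that the second fundamental form be Hermitian on the largest quaternionic subbundle of $TM$
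(Theorem \ref{thm:B}); we call this Hermitian form the \emph{Levi form}. For $l\leq4$ the condition only asks that the Levi form be surjective,
whilst for $l=6$ surjectivity is not enough. We also describe the degenerate q-umbilical hypersurfaces: each is, locally, the preimage of a
nondegenerate one through a quaternionic submersion (Theorem \ref{thm:C}).

Our main result, Theorem \ref{thm:D} with Corollary \ref{cor:D}, answers the question for generic Levi forms. Let $\dim N=4k$.
If $l=2$ and $k\geq5$ then $M$ is, locally, the intersection of two q-umbilical hypersurfaces; thus $N$ carries a pencil of (transversally)
quaternionic-K\"ahler structures. If $l\geq3$ and
$$k-l\geq\min\bigl\{\,l\,,\,5\sqrt l+12\,\bigr\}$$
then, locally, \emph{$N$ is $\Hq P^k$ and $M$ is an intersection of $l$ Hermitian quadrics}. No assumption is made on the curvature of $N$.
The conclusion is false for $l=2$, for special Levi forms, and whenever $k-l\leq\sqrt{l/2}$. We do not determine the exact range
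of pairs $(k,l)$, nor do we classify the submanifolds with special Levi forms.

Besides \cite{MP}, the closest earlier work concerns hypersurfaces. Duchemin \cite{Du2} characterised the quaternionic contact hypersurfaces
by the condition that the Levi form be Hermitian and definite. Ivanov, Minchev and Vassilev \cite{IMV} proved that, in a hyper-K\"ahler manifold, such a
form extends to a parallel one along the hypersurface, and that in the flat case the hypersurface is a quadric. The passage from a parallel
Hermitian tractor to quaternionic-K\"ahler metrics is in \cite{GNW}. The projectability argument of Theorem \ref{thm:A} is a variant of
the one in \cite{MP}. The proof of Theorem \ref{thm:D} uses the Ward transform and the complexified Swann bundle \cite{Swa}, \cite{PPS};
its statement is in the spirit of the Griffiths--Harris rigidity of projective geometry (see \cite{La}).

\section{Brief review of twistor spaces and CR quaternionic submanifolds} \label{section:review}

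Let $N$ be a quaternionic manifold of dimension $4k$ (anti-self-dual, if $k=1$), with twistor space $\pi:Z\to N$ and conjugation $\sigma$.
We recall some standard facts (see \cite{Sal}, \cite{AM}, \cite{BE}).

The manifold $N$ is real analytic. Its complexification $N^{\C}$ parametrises the twistor lines $L_y\subseteq Z$, which have normal bundle $2k\ol(1)$.
Locally, $TN^{\C}=H\otimes F$, where $H$ has rank two and a volume form $\ep$. We write $hv$ for $h\otimes v$; the eigenspaces of the admissible
complex structures are the spaces $hF$. We fix an analytic torsion free quaternionic connection $\nabla=\nabla^H\otimes\nabla^F$, with $\nabla^H\ep=0$.
Any other quaternionic connection differs from it by $(hv,h'w)\mapsto\alpha(hw)\,h'v+\alpha(h'v)\,hw$, for some one-form $\alpha$. The curvature satisfies
\begin{equation} \label{e:projflat}
R^{\nabla}(X_1,X_2)X_3\in{\rm span}(X_1,X_2,X_3)\,,\qquad(X_1,X_2,X_3\in hF)\,.
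\end{equation}
There is a holomorphic submersion $\nu:PH\to Z$ whose fibre through $[h]$ is tangent to the horizontal lift of $hF$.
We identify horizontal vectors with their projections.

Conversely, suppose that a complex manifold has a conjugation without fixed points, preserving a sphere with normal bundle $2k\ol(1)$. Then a neighbourhood of that
sphere is a twistor space \cite{PP}. A $\sigma$-invariant holomorphic contact structure, transversal to the twistor lines, determines a
quaternionic-K\"ahler metric \cite{LeB89}, \cite{Wa80}. As in \cite{MP}, such a metric is semi-Riemannian with nonzero scalar curvature; in dimension four it is
anti-self-dual Einstein.

If $\mathcal E$ is a holomorphic vector bundle near $L_x$, trivial on $L_x$, its \emph{Ward transform} is the bundle with fibres $H^0(L_y,\mathcal E)$.
It has a unique connection for which evaluation at $z\in Z$ is a parallel trivialisation along $\{y\,|\,z\in L_y\}$ (see \cite{Wa77}, \cite{BE}).

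A smooth embedded submanifold $M\subseteq N$, of codimension $l\geq1$, is \emph{generic} if $TM+J(TM)=TN|_M$ for all admissible $J$. It is then a CR quaternionic manifold,
with heaven space $N$. Every real analytic CR quaternionic manifold arises this way \cite[Corollary 5.4]{MOP}. Also, $Z_M=\pi^{-1}(M)$ is a generic
real submanifold of $Z$, so germs of holomorphic objects along $Z_M$ are determined by their restrictions to it.

Locally, $M=f^{-1}(0)$ for a submersion $f$ into $\R^l$; put $V=\C^l$. The second fundamental form of $M$ is $B=-\nabla\!\dif\!f|_{TM}$. Let
$$F_h=\{v\in F\,|\,\dif\!f(hv)=0\}\,,\qquad U=\bigcap_{h\neq0}F_h\,.$$
Each $F_h$ has codimension $l$, and $H\otimes U$ is the complexification of the largest quaternionic subspace $W$ of $TM$.

\begin{lem} \label{lem:span}
The spaces $hF_h$ span $T^{\C}M$, and $F_h\neq U$ for any $h\neq0$.
\end{lem}
\begin{proof}
A covector which annihilates every $hF_h$ is equal, on $hF$, to $\lambda(h)\circ\dif\!f$ for a unique $\lambda(h)\in V^*$. As $\lambda$ is holomorphic on $PH$, it is constant.
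This proves the first claim. If some $F_h$ were $U$ then $\dif\!f(h'\,\cdot):F/U\to V$ would be an isomorphism for all $h'\neq0$. This is impossible, as its determinant
is a homogeneous polynomial of degree $l$ in $h'$.
\end{proof}

We call $M$ \emph{regular} if $\dim U=2m$, with $m=k-l$; that is, its tangent spaces are of the type $({\rm Im}\,\Hq)^l\times\Hq^m$.
Every hypersurface is regular. If $M$ is regular then $v\mapsto\dif\!f(\cdot\,v)$ identifies $F/U$ with $H^*\otimes V$. For $a\in V$, we then define $a_h\in F/U$ by
$\dif\!f(h'a_h)=\ep(h,h')\,a$, so that $F_h/U=\{a_h\,|\,a\in V\}$.

\begin{defn}
1) (\cite{MP}) $M$ is \emph{q-umbilical} if $B(hv,hw)=0$ for all $h$ and all $v,w\in F_h$.

2) A regular $M$ is \emph{horizontally umbilical} if this holds for all $v,w\in U$; equivalently, $B|_W$ is invariant under the admissible complex structures. Then
$$B(hv,h'w)=\ep(h,h')\,\om(v,w)\,,\qquad(v,w\in U)\,,$$
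where $\om:\Lambda^2U\to V$ is \emph{the Levi form} of $M$.
\end{defn}

These notions do not depend on $\nabla$. The Levi form is just the $\R^l$-valued Hermitian form $B|_W$, and such forms make up a real form of ${\rm Hom}(\Lambda^2U,V)$.

Define $\kappa_h:H\otimes F\to F$ by $\kappa_h(h'v)=\ep(h,h')v$. On the total space of $H$ we consider the $V$-valued one-form $\vt$ which is zero on vertical vectors and is given,
at $h$, by $\vt_h(X)=\dif\!f(h\,\kappa_hX)$. For $X,Y$ horizontal and $\dot h$ vertical we have
\begin{equation} \label{e:dtheta}
\begin{split}
\dif\!\vt(X,Y)&=\nabla\!\dif\!f(X,h\,\kappa_hY)-\nabla\!\dif\!f(Y,h\,\kappa_hX)\,,\\
\dif\!\vt(\dot h,X)&=\dif\!f(\dot h\,\kappa_hX+h\,\kappa_{\dot h}X)\,.
\end{split}
\end{equation}
In particular, if $M$ is horizontally umbilical and $v,w$ are sections of $U$ then
\begin{equation} \label{e:bracket}
\vt_h\bigl([h_1v,h_2w]\bigr)=-2\,\ep(h,h_1)\,\ep(h,h_2)\,\om(v,w)\,.
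\end{equation}
Thus $\om$ is the integrability tensor of $W$. A q-umbilical hypersurface is nondegenerate in the sense of \cite{MP} exactly when $\om$ is nondegenerate.

\section{Q-umbilical submanifolds and holomorphic distributions}

\begin{lem} \label{lem:analytic}
Any q-umbilical generic submanifold is real analytic.
\end{lem}
\begin{proof}
In analytic coordinates around $x\in M$, write $M$ as the graph of a map $u$. By Lemma \ref{lem:span}, there are vectors $X_j\in h_jF_{h_j}$ spanning $T^{\C}_xM$.
They extend, with the same property, to analytic functions of the one-jet of $u$. The equation $B(X_j,X_j)=0$ expresses $D^2u(X_j,X_j)$ as an analytic function of that jet.
Differentiate it twice along the constant vector $\overline{X_j(x)}$, sum over $j$ and take the real part. We obtain an analytic quasilinear system of order four whose
principal symbol at $x$ is $\sum_j|\xi(X_j)|^4\,{\rm Id}$. It is elliptic near $x$, and smooth solutions of analytic elliptic systems are analytic \cite{Mo}.
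\end{proof}

\begin{thm} \label{thm:A}
For a smooth generic submanifold $M\subseteq N$ of codimension $l$, the following assertions are equivalent:

{\rm (i)} $M$ is q-umbilical.

{\rm (ii)} On a neighbourhood of $Z_M$ there is a holomorphic distribution $\H$, of codimension $l$, to which $L_x$ is tangent for all $x\in M$.

If they hold then $\H$ is germ unique and $\sigma$-invariant, and its integrability tensor is nowhere zero along $Z_M$. Moreover, the twistor lines of the points of
$N\setminus M$ close to $M$ are nowhere tangent to $\H$.
\end{thm}
\begin{proof}
Suppose, first, that $M$ is real analytic, and let $Y=PH|_{M^{\C}}$. As $M$ is generic, $\nu|_Y$ is a submersion. Its fibres are tangent to the distribution $\F$ given
by the spaces $hF_h$. The kernel of $\vt$ defines a distribution $\tG\supseteq\F$ of codimension $l$ on $Y$. For $v\in F_h$ and $X\in\tG$ horizontal, \eqref{e:dtheta} gives
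$$\dif\!\vt(\dot h,hv)=0\,,\qquad\dif\!\vt(hv,X)=-B(hv,h\,\kappa_hX)\,.$$
Here $\kappa_hX$ takes all values in $F_h$, again by genericity. Hence $\tG$ is projectable with respect to $\F$ if and only if $M$ is q-umbilical.

If (i) holds then $M$ is analytic by Lemma \ref{lem:analytic}, and $\tG$ projects to a germ of a holomorphic distribution at each point of $Z_M$. These germs agree along $Z_M$,
so they glue to a distribution $\H$. As $\tG$ contains the vertical vectors, (ii) holds.

Now assume (ii), with $M$ smooth. Locally, let $\H$ be the kernel of a $\C^l$-valued holomorphic one-form, and let $\Theta$ be its pull-back to $H\setminus0$.
At a point $h$, take a section $h'$ of $H$ with $\ep(h,h')=1$ and $\nabla h'=0$ there, and view it as a vertical vector field. For a section $v$ of $F$, the vector field
$h\mapsto hv$ is tangent to the fibres over $Z$, so it preserves $\Theta$. Its bracket with $h'$ is $-h'v$ at the given point. Therefore
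\begin{equation} \label{e:derivative}
(hv)\bigl(\Theta(h')\bigr)=-\Theta(h'v)\,.
\end{equation}
The function $\Theta(h')$ is zero over $M$, so $\Theta(h'v)=0$ for $v\in F_h$. Hence $\Theta$ vanishes on $\ker\vt$, and $\ker\Theta=\ker\vt$ over $M$, by dimension.
This proves that $\H$ is unique, and so $\sigma$-invariant.

Let $\theta:TZ\to\mathcal Q=TZ/\H$ be the projection. As $\vt$ is quadratic in $h$, we have $\mathcal Q|_{L_x}=\ol(2)\otimes V$ for $x\in M$. So $T^*L_y\otimes\mathcal Q$ is trivial for all
$y\in N^{\C}$ near $M$. The restrictions $s(y)=\theta|_{TL_y}$ form a holomorphic section $s$ of the rank $l$ bundle with fibres $H^0(L_y,T^*L_y\otimes\mathcal Q)$. The line $L_y$ is
tangent to $\H$ if $s(y)=0$, and is nowhere tangent to it otherwise. By \eqref{e:derivative}, $\dif\!s$ is surjective along $M$, with kernel $T^{\C}M$. Hence $M$ is analytic and
$s^{-1}(0)=M^{\C}$ near $M$. By analytic continuation, $\tG$ is the preimage of $\H$ in $TY$. So $\tG$ is projectable and (i) holds.

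Finally, the horizontal vectors of $\tG$ are the $X=hu+h'v$ with $v\in F_h$ and $\dif\!f(X)=0$. Modulo $\F$, such a vector is determined by $v$. So at $z=\nu([h])$ we have
$\H_z=\C h'\oplus F_h$, where $\C h'$ is tangent to the twistor line. By \eqref{e:dtheta},
\begin{equation} \label{e:levi}
\dif\!\vt(h',v)=2\dif\!f(h'v)\,,\ \ (v\in F_h)\,;\qquad\dif\!\vt(v,w)=2\,\om(v,w)\,,\ \ (v,w\in U)\,,
\end{equation}
where the second formula is for $M$ regular. The first expression is zero only for $v\in U$, and $F_h\neq U$ by Lemma \ref{lem:span}.
\end{proof}

We shall need the following consequence of the fact that $\nu|_Y$ is a submersion.

\begin{lem} \label{lem:ward}
Let $M$ be generic and real analytic, and let $\mathcal E$ be a holomorphic vector bundle near $L_x$, $(x\in M)$, trivial on $L_x$. If its Ward transform is flat along $M^{\C}$ then
$\mathcal E$ is trivial near $L_x$.
\end{lem}
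\begin{proof}
A parallel frame on $M^{\C}$ gives a frame of $\nu^*\mathcal E$ on $Y$ which is constant along $\F$. It descends near each point of $L_x$. The resulting frames agree on $Z_M$, so they glue.
\end{proof}

\section{Horizontally umbilical submanifolds}

\begin{defn}
A form $\om:\Lambda^2U\to V$ is \emph{$d$-independent} if the only polynomial map $\lambda:U\to V^*$, of degree at most $d$, such that $\lambda(v)\,\om(v,w)=0$ for all $v,w\in U$, is zero.
\end{defn}

This is a Zariski open condition. For $d=0$ it says that $\om$ is surjective. It holds for all $d$ if $\om(v,\cdot)$ is surjective for some $v$.

\begin{thm} \label{thm:B}
A horizontally umbilical submanifold whose Levi form is $1$-independent on a dense set is q-umbilical.
\end{thm}
\begin{proof}
By continuity, we may assume $\om$ is $1$-independent everywhere. Let $h$ be a section of $H$ with $\nabla h=0$ at the point considered. For $u,v,w\in F_h$ put
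$$b(u,v)=\nabla\!\dif\!f(hu,hv)\,,\qquad c(u,v,w)=\nabla^2\!\dif\!f(hu,hv,hw)\,.$$
By \eqref{e:projflat} and the Ricci identity, $c$ is symmetric on $F_h$.

Let $v$ be a section of $U$ and let $w\in U$. Differentiating $\dif\!f(h'v)=0$ along $hw$ gives
\begin{equation} \label{e:nablav}
\nabla_{hw}v\equiv\om(w,v)_h\pmod U\,.
\end{equation}
Differentiating $b(v,v)=0$ then gives $c(w,v,v)+2\,b\bigl(\om(w,v)_h,v\bigr)=0$. Taking $w=v$ shows that $c$ is zero on $U$, so $b\bigl(\om(w,v)_h,v\bigr)=0$.
Apply $1$-independence to each component of $\lambda(v)=\bigl(a\mapsto b(a_h,v)\bigr)$. We obtain $b(F_h,U)=0$, at all points and for all $h$.

Now let $u$ be a section of $F_h$. As $b(w,u)=0$, we have $\nabla_{hw}u\in F_h$. So differentiating $b(v,u)=0$ along $hw$ gives
$$c(w,v,u)+b\bigl(\om(w,v)_h,u\bigr)=0\,.$$
The first term is symmetric in $v,w$ and the second is skew-symmetric, so both are zero. As $\om$ is surjective, $b=0$ on $F_h$.
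\end{proof}

\begin{cor} \label{cor:B}
In codimension $l\leq4$, any horizontally umbilical submanifold with surjective Levi form is q-umbilical.
\end{cor}
\begin{proof}
View $V^*$ as a subspace of $\Lambda^2U^*$. If $\om$ is not $1$-independent, there is a linear $\lambda\neq0$ for which $\lambda(v)\,\om(w,w')$ is a three-form. Its contractions with vectors lie in $V^*$.
They span a space whose dimension is the rank of the three-form, which is $3$ or at least $5$. So the rank is $3$, and $\Lambda^2P\subseteq V^*$ for a three-dimensional $P\subseteq U^*$.
The quaternionic conjugation $j$ of $U^*$ preserves $V^*$, and $jP\neq P$ as $\dim P$ is odd. Thus $l\geq\dim(\Lambda^2P+\Lambda^2jP)\geq5$, a contradiction.
\end{proof}

The algebraic condition of Theorem \ref{thm:B} cannot be omitted.

\begin{exm} \label{exm:notumbilical}
Let $G$ be an $\R^l$-valued Hermitian form on $\Hq^m$, corresponding to $\om$, and let $M_{\om}=\{(q,p)\in\Hq^m\times\Hq^l\,|\,{\rm Re}\,p=G(q,q)\}$.
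This is an intersection of Hermitian quadrics. It is regular and q-umbilical, with Levi form $\om$ up to a constant factor.

1) The product of $M_{\om}$ with a nonumbilical hypersurface of $\Hq$ is horizontally umbilical but not q-umbilical. Every Levi form which is not surjective occurs in this way.

2) Suppose $\om$ is surjective and $\lambda(v)\,\om(v,\cdot)=0$ for a linear $\lambda\neq0$. After complexifying, $q\in H\otimes U$ and $t={\rm Im}\,p\in S^2H\otimes V$. For
$0\neq\phi\in S^3H^*$, define a function $g(q,t)$, bilinear in $q$ and $t$, by
$$g(hv,\,h'h''\otimes a)=\phi(h,h',h'')\,\lambda(v)a\,.$$
At a point of $M_{\om}$ with $q=\sum h_iv_i$, the vector of $hU$ with $q$-component $hv$ has $t$-component proportional to $\sum hh_i\otimes\om(v_i,v)$. So the Hessian of $g$ vanishes on it.
On the other hand, at the origin this Hessian is not identically zero on the vectors $(hv,hh\otimes a)\in hF_h$. The real part or the imaginary part of $g$, say $g_0$, has both properties. Hence
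$$\bigl\{(x,q',p')\in M_{\om}\times\Hq\times\Hq\ \big|\ {\rm Re}\,p'=|q'|^2+g_0(x)\bigr\}$$
is, near the origin, horizontally umbilical with surjective Levi form, but is not q-umbilical.

For instance, let $m=2$ and let $G$ consist of $|q_1|^2$ and the four components of $\overline{q_1}q_2$. Then $V^*$ contains the contractions of a decomposable three-form, and we obtain
an example of codimension six in $\Hq^9$. We do not know whether Corollary \ref{cor:B} holds for $l=5$.
\end{exm}

\section{Degenerate hypersurfaces and quaternionic-K\"ahler manifolds}

The case $r=k-1$ of the next result is the construction of \cite[Theorem 5.3 and Corollary 5.4]{MP}.

\begin{thm} \label{thm:C}
The Levi form of a connected q-umbilical hypersurface $M\subseteq N$ has constant rank $2r$, and the integrability tensor of $\H$ has rank $2r+2$ near $Z_M$.

Furthermore, near each point of $M$ there is a quaternionic submersion $\varphi$ onto a quaternionic manifold $N_0$, of dimension $4r+4$, such that $M=\varphi^{-1}(M_0)$ for a nondegenerate
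q-umbilical hypersurface $M_0\subseteq N_0$. The distribution $\H$ is the preimage of a holomorphic contact structure on the twistor space of $N_0$, which makes
$N_0\setminus M_0$ quaternionic-K\"ahler.
\end{thm}
\begin{proof}
Here $\dim F_h/U=1$. By \eqref{e:levi}, the rank of the integrability tensor of $\H$ at $\nu([h])$ is $2+{\rm rank}\,\om_y$, for any $y\in M^{\C}$ and $[h]\in PH_y$. So ${\rm rank}\,\om$ is constant along
the leaves of $\F$. Consider the proper analytic subset $\Sigma\subseteq M^{\C}$ where this rank is not maximal. At a smooth point of $\Sigma$, its tangent space would contain all the spaces $hF_h$.
By Lemma \ref{lem:span}, $\Sigma$ is empty. As $\nu|_Y$ is open, the first assertion follows.

Consequently, the kernel $\K\subseteq\H$ of the integrability tensor is a holomorphic foliation, and $\H$ is projectable with respect to it. Let $x\in M$. By \eqref{e:levi}, $\K$ meets
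$TL_x$ trivially, and its image in the normal bundle $F_x\otimes\ol(1)$ is $\ker\om_x\otimes\ol(1)$.

Choose a $\sigma$-invariant smooth submanifold $Z_0\supseteq L_x$ complementary to $\K$. Projecting along the leaves makes $Z_0$ the leaf space of a neighbourhood of $L_x$.
It is a complex contact manifold with a conjugation without fixed points, and the normal bundle of $L_x$ in it is $(F_x/\ker\om_x)\otimes\ol(1)$. So, after shrinking, $Z_0$ is the twistor space of some $N_0$.

Mapping twistor lines to their images defines $\varphi$. Its differential is induced by the surjections between the normal bundles, so $\varphi$ is a quaternionic submersion. A line is tangent to $\H$
if and only if its image is tangent to the contact distribution. Hence $M=\varphi^{-1}(M_0)$, where $M_0$ is the hypersurface formed by the real lines with the latter property; the other real lines are transversal.
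By Theorem \ref{thm:A} and the rank formula, $M_0$ is q-umbilical and nondegenerate. The metric on $N_0\setminus M_0$ is given by \cite{LeB89} and \cite{Wa80}.
\end{proof}

\section{The heaven spaces in higher codimension}

Given $\om:\Lambda^2U\to V$, consider the homogeneous polynomial maps $\xi:U\to U$, of degree three, and $\Phi:U\to{\rm End}(V)$, of degree two, for which the $V$-valued one-form
\begin{equation} \label{e:E}
v\longmapsto\om\bigl(\xi(v),\cdot\bigr)-\Phi(v)\,\om(v,\cdot)
\end{equation}
on $U$ is closed. We call $(\xi,\Phi)$ a \emph{solution} for $\om$. The \emph{trivial} solutions are $\xi(v)=q(v)\,v$, $\Phi(v)=q(v)\,{\rm Id}$, with $q$ a quadratic form.

\begin{defn}
A $3$-independent form $\om$ is \emph{tight} if $\Phi$ takes scalar values for every solution. It is \emph{rigid} if every solution is trivial.
\end{defn}

Rigidity amounts to the injectivity of two linear maps depending linearly on $\om$, so it is a Zariski open condition. Tight and rigid forms are constructed in Appendix \ref{appendix}.

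\begin{thm} \label{thm:D}
Let $M$ be a smooth horizontally umbilical submanifold of codimension $l$ in a quaternionic manifold $N$ of dimension $4k$, and let $x\in M$.

{\rm (i)} If the Levi form is tight at all points near $x$ then, near $x$, $M$ is the transversal intersection of $l$ q-umbilical hypersurfaces.

{\rm (ii)} If the Levi form is rigid at $x$ then a neighbourhood of $x$ in $N$ is isomorphic to an open subset of $\Hq P^k$, in which $M$ is the transversal intersection of $l$ Hermitian quadrics.
\end{thm}
\begin{proof}
By Theorem \ref{thm:B}, $M$ is q-umbilical near $x$, so we have $\theta:TZ\to\mathcal Q$ as in the proof of Theorem \ref{thm:A}. We work in the complex analytic category, near $L_x$.

\emph{Step 1. The parametrised twistor lines.} The degree of $\det\mathcal Q$ on $L_x$ is $2l$. So on a tubular neighbourhood of $L_x$ there is a line bundle $\ol(1)$ with $\ol(2l)=\det\mathcal Q$.
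Then $\mathcal V=\mathcal Q\otimes\ol(-2)$ is trivial on the twistor lines and has trivial determinant.

Let $\wh Z=\ol(-1)\setminus0$. Let $\wh N$ be the space of $\C^*$-equivariant maps $y:\C^2\setminus0\to\wh Z$ which cover an isomorphism of $\C P^1$ onto a twistor line. It is a principal
${\rm GL}(2,\C)$-bundle over $N^{\C}$, the complexified Swann bundle. Let $\mathcal T$ be the bundle on $Z$ whose sections are the vector fields on $\wh Z$ homogeneous of degree $-1$.
On the line of $y$, the sections $\tau_{\eta}=\dif\!y(\eta)$, $(\eta\in\C^2)$, span a trivial subbundle of $\mathcal T$, with quotient the normal bundle twisted by $\ol(-1)$. So $\mathcal T$ is trivial on the lines.

Let $\wh F$ and $\wh V$ be the pull-backs to $\wh N$ of the Ward transforms of $\mathcal T$ and $\mathcal V$, with their connections. Let $K\subseteq\wh F$ be spanned by the $\tau_{\eta}$. Then
$T\wh N=\C^2\otimes\wh F$, where $hv$ is the variation $\zeta\mapsto\ep(h,\zeta)\,v(\zeta)$ of $y$. The differential of $\wh N\to N^{\C}$ is induced by $\wh F\to\wh F/K=F$.

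The space $h\wh F$ is tangent to the fibres of $y\mapsto y(h)$, and along these fibres $v\mapsto v(h)$ is a parallel trivialisation of $\wh F$. Hence the connection $\nabla$ induced on $T\wh N$
gives the Bott connection on the normal bundle of this foliation. Its torsion therefore maps $(hv,h'w)$ into $h\wh F\cap h'\wh F$, so it is zero.

The curvatures of $\wh F$ and $\wh V$ vanish on each $h\wh F$. So on $(hu,h'v)$ they are $\ep(h,h')R(u,v)$ and $\ep(h,h')\,\Omega(u,v)$, with $R$ and $\Omega$ symmetric. Note that $\Omega(u,v)$ is trace-free.
By the Bianchi identities, $R(u,v)w$, $(\nabla_{hw}R)(u,v)$ and $(\nabla_{hw}\Omega)(u,v)$ are symmetric in $u,v,w$.

\emph{Step 2. The equation of $M$.} View $\theta$ as a $\mathcal V$-valued one-form on $\wh Z$, homogeneous of degree two. Then $y^*\theta=s(y)\,\ep(\zeta,\dif\!\zeta)$, where $s$ is a section of $\wh V$
whose zero set $\wh M$ is the preimage of $M^{\C}$. On the fibre $\{y(h)=z\}$ we have $\ep(h,\eta)\,s=\theta_z\bigl(\tau_{\eta}(h)\bigr)$. Differentiating along this fibre gives
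\begin{equation} \label{e:tau}
\nabla_{hv}\tau_{\eta}=\ep(h,\eta)\,v\,,\qquad\nabla_{hv}s=\theta_z\bigl(v(h)\bigr)\,,\qquad\nabla^2s(hv,hw)=0\,.
\end{equation}
By the last relation, $\nabla^2s(hv,h'w)=\ep(h,h')\,\psi(v,w)$ for a $\wh V$-valued bilinear form $\psi$ on $\wh F$. Also $\nabla_{h\tau_{\eta}}s=\ep(h,\eta)\,s$; taking $h=\eta$ and differentiating, we obtain
\begin{equation} \label{e:psitau}
\psi(v,\tau_{\eta})=-\nabla_{\eta v}s\,,\qquad s=\psi(\tau_h,\tau_{h'})\ \ \text{if }\ep(h,h')=1\,.
\end{equation}
The Ricci identities for $s$ and $\nabla s$ are
\begin{gather}
\psi(v,w)+\psi(w,v)=\Omega(v,w)\,s\,, \label{e:ricci1}\\
(\nabla_{hu}\psi)(v,w)=\nabla_{hR(u,v)w}\,s-\Omega(u,v)\nabla_{hw}s\,. \label{e:ricci2}
\end{gather}
Differentiating \eqref{e:ricci1} and using \eqref{e:ricci2} with $u=v=w$ gives
\begin{equation} \label{e:C1}
(\nabla_{hv}\Omega)(v,v)\,s+3\,\Omega(v,v)\nabla_{hv}s=2\,\nabla_{hR(v,v)v}\,s\,.
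\end{equation}

Along $\wh M$, let $\wh U=\{v\,|\,\nabla_{hv}s=0\text{ for all }h\}$; this is the preimage of $U$. The Levi form of $\wh M$ is $-\psi|_{\wh U}$. By \eqref{e:bracket}, applied to $M$ and to $\wh M$, it is the
pull-back of $\om$, up to an isomorphism between $\wh V_y$ and $V$.

Let $v,w\in\wh U$. By \eqref{e:C1}, $R(v,v)v\in\wh U$. Differentiate \eqref{e:C1} along $h'w$, with $\ep(h',h)=1$, at a point of $\wh M$. We obtain
$$3\,\Omega(v,v)\,\psi(w,v)-2\,\psi\bigl(w,R(v,v)v\bigr)=2\,\nabla_{h(\nabla_{h'w}R)(v,v)v}\,s\,.$$
The right hand side is a symmetric four-linear form evaluated on $(w,v,v,v)$. Therefore, if we identify $U$ with any complement of $K$ in $\wh U$, the pair
\begin{equation} \label{e:solution}
\xi(v)=\tfrac23\,R(v,v)v\bmod K\,,\qquad\Phi(v)=\Omega(v,v)
\end{equation}
is a solution for $\om$.

\emph{Step 3. A vanishing principle.} Let $T$ be a symmetric $n$-linear form on $\wh F$, with $n\leq4$ and with values in a bundle with connection. Suppose that $(\nabla_{hu}T)(u_1,\ldots,u_n)$ is symmetric in
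$u,u_1,\ldots,u_n$. We claim that \emph{if $T$ is zero on $\wh U$ along $\wh M$ then $T=0$ along $\wh M$.}

Suppose that $T(v^j,\mathbf u)=0$ for all $v\in\wh U$, where $j\geq1$, $v^j$ stands for $j$ copies of $v$, and $\mathbf u$ for $n-j$ arbitrary arguments. Differentiate along $hw$, with $w\in\wh U$.
As in \eqref{e:nablav}, $\nabla_{hw}v\equiv-\psi(w,v)_h$ modulo $\wh U$, so
$$(\nabla_{hw}T)(v^j,\mathbf u)=j\,T\bigl(\psi(w,v)_h,v^{j-1},\mathbf u\bigr)\,.$$
The right hand side is zero for $w=v$. By symmetry and polarisation, the left hand side is then zero for all $w\in\wh U$, and hence so is the right hand side. Since $j-1\leq3$,
the $3$-independence gives $T(a_h,v^{j-1},\mathbf u)=0$ for all $a$ and $h$. The $a_h$ span $\wh F/\wh U$, so our supposition holds for $j-1$. The claim follows by descending induction.

\emph{Step 4. Proof of\/ {\rm (i)}.} By tightness and \eqref{e:solution}, $\Omega(v,v)$ is scalar for $v\in\wh U$; being trace-free, it is zero. This holds over $M$ and so, by analytic continuation, on $\wh M$.
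By Step 3, $\Omega=0$ along $\wh M$. By Lemma \ref{lem:ward}, $\mathcal V$ is trivial near $L_x$. In particular, $\Omega=0$ on $\wh N$.

Thus each $\lambda\in V^*\setminus0$ defines a distribution $\H_{\lambda}=\ker(\lambda\theta)\supseteq\H$ of codimension one. The lines tangent to it form the complex hypersurface
$\{\lambda s=0\}\supseteq M^{\C}$. The conormals at $x$ of these hypersurfaces are in bijection with the conormal directions of $M^{\C}$.

The distribution $\sigma(\H_{\lambda})$ also contains $\H$, so it is given by a holomorphic map into $P(V^*)$. This map has degree zero on the twistor lines, so it is constant on each of them, and hence constant.
Therefore the conjugation of $N^{\C}$ permutes our hypersurfaces, and preserves those whose conormal at $x$ is real. Their real loci $M_{\lambda}$ are hypersurfaces of $N$ containing $M$, and they are
q-umbilical by Theorem \ref{thm:A}. Any $l$ of them with independent conormals cut out $M$ near $x$.

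\emph{Step 5. Proof of\/ {\rm (ii)}.} Rigidity is an open condition and implies tightness, so Step 4 applies. As $\Omega=0$, the form $\psi$ is skew-symmetric by \eqref{e:ricci1}, whilst $\nabla_{hu}\psi$ is
symmetric by \eqref{e:ricci2}. So $\psi$ is parallel. It follows that $S(u,v,w,w')=\psi\bigl(R(u,v)w,w'\bigr)$ is symmetric in $w,w'$, hence in all its arguments, and that $S$ has the symmetry required in Step 3.

The solution \eqref{e:solution} is trivial and $\Phi=0$, so $R(v,v)v\in K$ for $v\in\wh U$. By \eqref{e:psitau}, $S$ is zero on $\wh U$. By Step 3, $S=0$ along $\wh M$.

Next, $\psi$ has no kernel along $\wh M$. Indeed, let $\psi(u,\cdot)=0$. Then $u\in\wh U$ by \eqref{e:psitau}. A rigid $\om$ has no kernel, as a cubic map $\xi$ into the kernel gives a solution $(\xi,0)$.
So $u=\tau_{\eta}$ for some $\eta$, and \eqref{e:psitau} gives $\eta=0$. Hence $R=0$ along $\wh M$, and $\mathcal T$ is trivial near $L_x$ by Lemma \ref{lem:ward}.

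In a trivialisation of $\mathcal T$, the Euler vector field becomes a map $\wh Z\to\C^{2k+2}$, which sends $y(h)$ to $\tau_h$. By \eqref{e:tau} it is a local biholomorphism. It therefore identifies a neighbourhood
of $L_x$ with an open subset of $\C P^{2k+1}$, and the twistor lines with projective lines. As $\sigma$ preserves lines, it is induced by an antilinear map. As it has no fixed point on $L_x$, it is a quaternionic structure.
So $N$ is, near $x$, an open subset of $\Hq P^k$.

Finally, $\psi$ is now a constant $V$-valued two-form on $\C^{2k+2}$. By \eqref{e:psitau}, $M_{\lambda}^{\C}$ consists of the planes isotropic for $\lambda\psi$. As it is invariant under conjugation,
$\lambda\psi$ is proportional to the two-form of a quaternionic Hermitian form, and $M_{\lambda}$ is the quadric defined by that form.
\end{proof}

Together with Proposition \ref{prop:generic}, this gives the following.

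\begin{cor} \label{cor:D}
Let $M$, $N$ and $x$ be as in Theorem \ref{thm:D}.

{\rm (i)} Suppose that $l=2$, $k\geq5$, and that the Pfaffian of the pencil $\lambda\circ\om_x$, $(\lambda\in V^*)$, is nonzero and has simple roots. Then $M$ is, near $x$, the transversal intersection of two q-umbilical hypersurfaces.

{\rm (ii)} Suppose that $l\geq3$ and $k-l\geq\min\{l,5\sqrt l+12\}$. There is a proper real algebraic subset of the space of $\R^l$-valued Hermitian forms on $\Hq^{k-l}$ such that, if $\om_x$ lies outside it, then
near $x$ the manifold $N$ is $\Hq P^k$ and $M$ is a transversal intersection of $l$ Hermitian quadrics.
\end{cor}
\begin{proof}
In (i), the hypothesis also holds near $x$. Such a pencil splits along the $m=k-2\geq3$ two-dimensional kernels of its degenerate members, so Proposition \ref{prop:generic}(1) applies.
In (ii), use Proposition \ref{prop:generic}(2) and the fact that the Hermitian forms are Zariski dense in ${\rm Hom}(\Lambda^2U,V)$.
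\end{proof}

Theorem \ref{thm:C} applies to each of the hypersurfaces $M_{\lambda}$. So, in all these cases, $N$ carries a linear system of transversally quaternionic-K\"ahler structures, and $M$ is the intersection of their
hypersurfaces at infinity.

\begin{rem}
If $m=k-l\leq\sqrt{l/2}$ then $l>m(2m-1)=\dim\Lambda^2U$, so no Levi form is surjective. By Example \ref{exm:notumbilical}(1), every Levi form is then carried by a submanifold which is not q-umbilical.
Thus the order $\sqrt l$ in Corollary \ref{cor:D}(ii) is optimal.
\end{rem}

We end with two examples concerning the other hypotheses. The first is the vector-valued version of a construction of Alexandrov, described in \cite{Du2}.

\begin{exm}
Let $(X_i,g_i)$, $(i=1,\ldots,m)$, be contractible hyper-K\"ahler four-manifolds, with $X_1$ not flat, and let $a_1,\ldots,a_m\in\R^l$. On $X=\prod X_i$ put $G=\sum a_ig_i$, and choose $\R^l$-valued one-forms with
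$\dif\!\alpha_j=G(I_j\cdot,\cdot)$, $(j=1,2,3)$. On $N=X\times(\R^l)^4$, with fibre coordinates $\rho,t_1,t_2,t_3$, lift the $I_j$ by requiring $\dif\!\rho\circ I_j=\dif\!t_j+\alpha_j$.
The lifts are integrable, because $\dif\!\alpha_1$ is of type $(1,1)$ and $\dif\!\alpha_2+{\rm i}\dif\!\alpha_3$ is of type $(2,0)$ for $I_1$, and cyclically.

The submanifold $M=\{\rho=0\}$ is regular, with $W\cong TX$. On $W$ we have $B+B(I_j\cdot,I_j\cdot)=G$ for each $j$, whence $B|_W=G/2$. So $M$ is horizontally umbilical. If $N$ were locally $\Hq P^k$, its
Obata curvature would have the form $R(v,v)v=q(v)v$. This curvature projects to that of $X_1$, which is trace-free and nonzero, a contradiction.

For $l=2$ these Levi forms fill an open set, so Corollary \ref{cor:D}(ii) does not extend to $l=2$. For $l\geq3$ they show that `rigid' cannot be replaced by `tight' in Theorem \ref{thm:D}(ii).
\end{exm}

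\begin{exm}
Let $N={\rm Gr}_2(\C^{2n+2})$, $(n\geq2)$, and let $M$ consist of the planes isotropic for a complex symplectic form $\varsigma$, as in \cite[Example 4.7]{MP}. Here $k=2n$ and $l=2$.
In the affine chart centred at the plane $q={\rm span}(e_1,e_2)\in M$, we may take $f(\phi)=\varsigma(e_1+\phi e_1,e_2+\phi e_2)$, and the Christoffel symbols vanish at $q$. Hence $M$ is horizontally umbilical, with
$U=C\oplus\overline C$ and $\om$ proportional to $\varsigma|_C\oplus\overline{\varsigma|_C}$, where $C$ is the symplectic orthogonal of $q$ modulo $q$. By Corollary \ref{cor:B}, $M$ is q-umbilical.

The twistor space is the flag manifold in $\C P^{2n+1}\times(\C P^{2n+1})^*$. The contact form $\varsigma(z,\dif\!z)$ of the first factor, and its conjugate, vanish on the lines of $M$. The corresponding sections $s$
are $f$ and $\overline f$, so these forms are independent and define $\H$. Thus $\mathcal Q=\ol(2,0)\oplus\ol(0,2)$, and $\sigma$ interchanges the summands.

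Suppose that a q-umbilical hypersurface contained a neighbourhood of $q$ in $M$. Its distribution would contain $\H$, and would give a $\sigma$-invariant line subbundle of $\mathcal Q^*$ of degree $-2$ on $L_q$.
This would project isomorphically onto both summands, so $\ol(2,-2)$ would be trivial near $L_q$. But its Ward transform is a nontrivial power of the determinant of the tautological bundle, with the invariant connection,
and this is not flat.

So $M$ lies in no q-umbilical hypersurface. For $n=2$ the Pfaffian has two simple roots; hence the bound $k\geq5$ in Corollary \ref{cor:D}(i) is sharp.
\end{exm}

\appendix

\section{Tight and rigid Levi forms} \label{appendix}

In this appendix all the vector spaces are complex. We call $\om:\Lambda^2U\to V$ \emph{simple} if it is $3$-independent and has the following property: if polynomial maps $\xi$ and $\Phi$, with $\deg\Phi\leq1$, satisfy
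$\om(\xi(v),\cdot)=\Phi(v)\,\om(v,\cdot)$, then $\xi=q\,v$ and $\Phi=q\,{\rm Id}$ for a polynomial $q$. A symplectic form is simple.

\begin{lem} \label{lem:simple}
If $1\leq n-1\leq l\leq\binom n2$ and $m\geq2n$, there is a simple form with $\dim U=2m$ and $\dim V=l$.
\end{lem}
\begin{proof}
Take a connected graph with $n$ vertices and $l$ edges. Let $\gamma:\Lambda^2\C^n\to\C^l$ have a component $\dif\!x_a\wedge\dif\!x_b$ for each edge $ab$. It is surjective and has no kernel.
If $\gamma(Av,\cdot)=C\gamma(v,\cdot)$, with $A$ and $C$ linear, then $\gamma(Av,v)=0$. By connectedness, $Av$ is proportional to $v$ for generic $v$. So $A$ is scalar, and then so is $C$.

Let $\om$ be the orthogonal sum of four copies of $\gamma$ and of $m-2n$ symplectic planes, the latter with values in a line of $V=\C^l$. A monomial of degree at most three does not involve the variables of one of the four copies.
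Decompose $\lambda$, or $\Phi$, into multihomogeneous parts, and for each part use the equation in the directions of such a copy. This gives $\lambda=0$, and $\Phi=q\,{\rm Id}$, respectively.
Then $\xi=q\,v$, as $\om$ has no kernel.
\end{proof}

\begin{prop} \label{prop:generic}
Let $\dim U=2m$ and $\dim V=l\geq2$.

{\rm (1)} Let $\om=\sum_{i=1}^ma_i\ep_i$ be an orthogonal sum of symplectic planes, where $m>l$ and any $l$ of the vectors $a_i\in V$ are independent. Then $\om$ is tight.

{\rm (2)} If $l\geq3$ and $m\geq\min\{l,5\sqrt l+12\}$ then the rigid forms make up a nonempty Zariski open set.
\end{prop}
\begin{proof}
Let $\om_0$ be an orthogonal sum of simple forms $\om^i:\Lambda^2U_i\to V_i\subseteq V$, indexed by $i\in\mathbb Z/c$, of one of two types:

(a) $c=m\geq l$, the $U_i$ are planes, and the $V_i$ are lines, any $l$ of which span $V$.

(b) $c=3$, $V=V_1\oplus V_2\oplus V_3$ with each $V_i\neq0$, and the numbers $\dim U_i$ are at least $8$ and differ by at most $2$.

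\noindent
Type (b) exists if $l\geq3$ and $m\geq5\sqrt l+12$. Indeed, split $l=\sum l_i$ and $m=\sum m_i$ as evenly as possible, and let $n_i$ be least with $\binom{n_i}2\geq l_i$. Then $l_i\geq n_i-1$ and
$(n_i-2)^2\leq2(l_i-1)\leq2l/3$. So $6n_i\leq m$, whence $m_i\geq2n_i$, and Lemma \ref{lem:simple} applies.

In both cases $\om_0$ is $3$-independent. Write $v=\sum v_i$, and let $E_i$ and $\dif_i$ be the Euler vector field and the differential along $U_i$.

Let $(\xi,\Phi)$ be a solution for $\om_0$, and write the form \eqref{e:E} as $\dif\!P$, with $P$ quartic. Then
\begin{equation} \label{e:order0}
\om^i(\xi_i,\cdot)-\Phi\,\om^i(v_i,\cdot)=\dif_i\!P\,.
\end{equation}
Evaluating on $v_i$ shows that $E_iP$ takes values in $V_i$, and hence so does $\dif_i\!P$. By the independence of $\om^i$, we obtain $\Phi(V_i)\subseteq V_i$. In case (a) with $m>l$ this forces $\Phi$ to be scalar,
which proves (1).

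For $j\neq i$, the mixed derivatives $\dif_j\!\dif_i\!P$ take values in $V_i\cap V_j=0$. So $\dif_i\!P$ depends only on $v_i$. Apply the simplicity of $\om^i$ to the terms of \eqref{e:order0} which involve the other variables. This gives
$$\xi_i=q_i(v)\,v_i+\chi_i(v_i)\,,\qquad\Phi|_{V_i}=q_i(v)\,{\rm Id}+\Psi_i(v_i)\,,$$
with $q_i$ quadratic forms on $U$.

Now let $l\geq3$. For each $r$, choose $0\neq a_r\in V_r$ and a generic pairing between $U_{r+1}$ and $U_{r+2}$, and view the pairing as a two-form $b_r$ on $U$. Two of these pairings involve $U_j$; let $C_j$ and $C'_j$ be their kernels
in $U_j$. These are zero in case (a) and have dimension at most two in case (b). So $C_j\cap C'_j=0$ and $C_j+C'_j\neq U_j$.

Put $\om_1=\sum a_rb_r$. To prove (2), it suffices to show that $\om_0+t\om_1$ has only trivial solutions for some $t$. Suppose not. After subtracting trivial solutions, there is then a solution with $\Phi$ trace-free which depends
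polynomially on $t$ and whose value $(\xi,\Phi)$ at $t=0$ is nonzero.

Let $P_1$ be the coefficient of $t$ in its potential. The terms linear in $t$, evaluated on $v_i$, give
$$E_iP_1\equiv\om_1(\xi,v_i)-\Phi\,\om_1(v,v_i)\pmod{V_i}\,.$$
Take $i=r+1$ and $j=r+2$. As $E_i$ and $E_j$ commute, modulo $V_i+V_j$ we have
\begin{equation} \label{e:order1}
E_j\bigl[\om_1(\xi,v_i)-\Phi\,\om_1(v,v_i)\bigr]\equiv E_i\bigl[\om_1(\xi,v_j)-\Phi\,\om_1(v,v_j)\bigr]\,.
\end{equation}
Restrict to $v\in U_i\oplus U_j$. As $a_r\notin V_i+V_j$, we obtain
$$E_j\bigl[b_r(\xi_j-q_rv_j,v_i)\bigr]=E_i\bigl[b_r(\xi_i-q_rv_i,v_j)\bigr]\,.$$
The terms cubic in $v_j$ show that $b_r(\chi_j-\alpha v_j,U_i)=0$ for a quadratic form $\alpha$ on $U_j$. The same holds with $i$ and $j$ interchanged. Thus, for each $j$, there are $\alpha,\alpha'$ such that
$\chi_j-\alpha v_j\in C_j$ and $\chi_j-\alpha'v_j\in C'_j$. Hence $\alpha=\alpha'$ and $\chi_j=\alpha v_j$. Then \eqref{e:order0} gives $E_jP=0$, so $\dif_j\!P=0$, and so $\Psi_j=\alpha\,{\rm Id}$.
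Absorbing $\alpha$ into $q_j$, we have $\xi_j=q_jv_j$ and $\Phi|_{V_j}=q_j\,{\rm Id}$ for all $j$.

In case (a) with $m>l$, we already know that the $q_j$ are all equal. Otherwise $V=\bigoplus V_r$, and the $V_r$-component of \eqref{e:order1} is
$$(E_j+1)(q_j-q_r)+(E_i+1)(q_i-q_r)=0\,.$$
So the coefficient of any monomial in $q_r$ is a convex combination, with positive weights, of its coefficients in $q_{r+1}$ and $q_{r+2}$. By considering an extreme point of the convex hull of these coefficients,
we see that the $q_j$ are again all equal. As $\Phi$ is trace-free, they are zero. Thus $(\xi,\Phi)=0$, a contradiction.
\end{proof}

\end{document}
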